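\documentclass[a4paper,reqno]{amsart}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\k}{\mathrm{k}}
\newcommand{\bk}{\bar{\mathrm{k}}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\re}{Re}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\title[Maximal algebraic subgroups of the plane Cremona group]{Maximal algebraic subgroups of the plane Cremona group over an arbitrary field}
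\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to conjugacy the maximal algebraic subgroups, finite or infinite, of the plane Cremona group over an arbitrary field. Over the real numbers we make the list explicit and show that every algebraic subgroup lies in a maximal one. Three families of finite groups in the classification have no complex counterpart.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An algebraic subgroup of the Cremona group $\Bir_\k(\PP^2)$ is the group of $\k$-points of an algebraic group acting rationally and faithfully on the plane. Every finite subgroup is of this kind. Blanc classified the maximal algebraic subgroups for $\k=\C$ \cite{B09}. The infinite ones were classified by Robayo and Zimmermann for $\k=\R$ \cite{RZ18}, and Schneider and Zimmermann treated groups of positive dimension over perfect fields \cite{SZ21}. Smooth connected groups over arbitrary fields are studied in \cite{BFSZ}. On finite subgroups over non-closed fields there are partial results, notably over $\R$ \cite{Yas22,CMYZ,Boi26}, but they do not determine the maximal ones.

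Here we drop both the assumption that the group is infinite and every assumption on the field. As in \cite{RZ18}, we compare groups of $\k$-points, not group schemes.

A \emph{surface} is always regular, projective and $\k$-rational. If $G$ acts on a surface $X$, we write $\rho^G(X)$ for the rank of $\Pic(X)^G$. A finite orbit of closed points is \emph{in general position} if its blow-up is a del Pezzo surface. For a conic bundle $\pi\colon X\to\PP^1$, we denote by $\Aut_\k(X,\pi)\subset\Bir_\k(X,\pi)$ the groups of automorphisms and birational maps preserving the fibration. A maximal algebraic subgroup of $\Bir_\k(X,\pi)$ is called \emph{relatively maximal}. An equation of degree two whose coefficients are forms in $s,t$ is read in the $\PP^2$-bundle over $\PP^1$ in which it is homogeneous.

\begin{Def}\label{def:types}\leavevmode
\begin{enumerate}
\item A conic bundle is \emph{exceptional} if it is given by $\Nm_{L/\k}(u)=c(s,t)z^2$, where $L$ is an \'etale quadratic $\k$-algebra and $c$ is square-free of even degree.
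\item It is \emph{diagonal} if $\car\k\neq2$ and it is given by $a(s,t)x^2+b(s,t)y^2+c(s,t)z^2=0$, where $abc$ is square-free and the degrees of $a,b,c$ have the same parity, at most one being zero.
\item Let $\car\k\neq2$. A finite group $G\subset\Bir_\k(X,\pi)$ is \emph{twisted} if the kernel of its action on $\PP^1$ is generated by an involution $\sigma$ fixing a geometrically irreducible double cover of $\PP^1$, and $G$ normalises no Klein four-group that contains $\sigma$ and acts trivially on $\PP^1$.
\end{enumerate}
\end{Def}

The first two notions are forms of the exceptional and the $(\Z/2\Z)^2$-conic bundles of \cite{DI09,B09}.

\begin{Thm}\label{thm:classification}
Let $\k$ be any field. Up to conjugacy, the maximal algebraic subgroups of $\Bir_\k(\PP^2)$ are exactly the groups $G=\Aut_\k(X)$, where $X$ is
\begin{enumerate}
\item the plane $\PP^2$,
\item a quadric $xy=\Nm_{L/\k}(u)$, where $L=\k\times\k$ or $L/\k$ is a quadratic field extension other than $\mathbf F_4/\mathbf F_2$,
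\item a del Pezzo surface of degree $3,4,5$ or $6$ with $\rho^G(X)=1$ and no $G$-orbit in general position (in degree $6$ the last condition follows from the first if $\k\neq\mathbf F_2$),
\item any del Pezzo surface of degree $1$ or $2$,
\end{enumerate}
and the groups $G=\Aut_\k(X,\pi)$, where $\pi\colon X\to\PP^1$ is
\begin{enumerate}\setcounter{enumi}{4}
\item a Hirzebruch surface $\FF_n$ with $n\geq2$, and $\k$ is infinite,
\item an exceptional conic bundle with $\deg c\geq4$ and $L\neq\mathbf F_2\times\mathbf F_2$,
\item a diagonal conic bundle with $\deg(abc)\geq6$, where $a,b,c$ are linearly dependent if all three are quadratic,
\item a diagonal conic bundle $sx^2+ty^2+c(s,t)z^2=0$ with $c$ an irreducible cubic form, such that $G=\Aut_\k(X)$,
\item a diagonal conic bundle $x^2=b(s,t)y^2+c(s,t)z^2$ with $b,c$ quadratic, such that $G=\Aut_\k(X)$, no $G$-orbit is in general position, and $G$ is relatively maximal for the second conic bundle $\pi'=[y:z]$,
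\item a conic bundle with $\rho^G(X)=2$ that is not a del Pezzo surface, and $G$ is maximal among the twisted subgroups of $\Bir_\k(X,\pi)$.
\end{enumerate}
\end{Thm}

The conditions of relative maximality in (9) and (10) are made explicit in Corollary~\ref{cor:relative} and Remark~\ref{rmk:Lambda}. In (10), the condition that $X$ is not del Pezzo holds if $K_X^2\leq1$ and fails if $K_X^2\geq3$. Like the corresponding case of \cite[Th\'eor\`eme 1]{B09}, family (3) is described by a criterion and not by equations. In degree $2$, the condition on fixed points imposed there turns out to be unnecessary.

\begin{Thm}\label{thm:parametrisation}
Groups from different families of Theorem~$\ref{thm:classification}$ are not conjugate. The conjugacy classes within a family are as follows.
\begin{itemize}
\item[] $(1)$--$(8)$ They correspond to the isomorphism classes of $X$, respectively of $(X,\pi)$.
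\item[] $(9)$ Every conjugation is a composition of equivariant elementary transformations of $\pi'$ and an isomorphism. It replaces $X$ by a quadratic twist, and it is an isomorphism unless $G$ is twisted for $\pi'$.
\item[] $(10)$ Every conjugation preserves the fibration, and the classes are parametrised by the triples $(M,H,\xi)$ of Remark~$\ref{rmk:Lambda}$.
\end{itemize}
\end{Thm}

A smooth projective geometrically rational real surface is rational exactly when its real locus is non-empty and connected \cite{Com12}. This is assumed of all surfaces in the next statement.

\begin{Thm}\label{thm:real}
Every algebraic subgroup of $\Bir_\R(\PP^2)$ lies in a maximal one. Up to conjugacy, the infinite maximal ones are the groups $\Aut_\R(X)$ or $\Aut_\R(X,\pi)$ of
\begin{enumerate}[\rm(a)]
\item the plane, the two quadrics, the surfaces $\FF_n$ with $n\geq2$, and the two sextic del Pezzo surfaces with torus $(\R^*)^2$ or $\mathrm{SO}_2(\R)^2$,
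\item the exceptional conic bundles $xy=cz^2$ and $x^2+y^2=cz^2$ with $\deg c\geq4$, where in the second case $c$ is positive definite or has exactly two real roots.
\end{enumerate}
The finite maximal ones are those of
\begin{enumerate}[\rm(a)]\setcounter{enumi}{2}
\item the quintic del Pezzo surface with ten real lines, with group $\Sym_5$,
\item the quartic del Pezzo surfaces lying on three or five real singular quadrics,
\item the quartic del Pezzo surfaces $x^2=(s^2+t^2)y^2-(s^2+\lambda t^2)z^2$, $\lambda>1$, with group $(\Z/2\Z)^3$,
\item the cubic surfaces with group $\Sym_3\times\Z/2\Z$, $\Sym_4$, $\Sym_5$ or $\Sym_3\wr\Z/2\Z$,
\item all del Pezzo surfaces of degree $1$ or $2$,
\item the diagonal conic bundles of Theorem~$\ref{thm:classification}\,(7)$.
\end{enumerate}
Two of these groups are conjugate if and only if the del Pezzo surfaces, respectively the conic bundles, are isomorphic.
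\end{Thm}

Parts (a) and (b) give the list of \cite[Theorem 1.1]{RZ18}, together with the bundles $x^2+y^2=cz^2$ with $c$ positive definite, which do not appear there. Families (8)--(10) are empty over $\C$. Family (9) occurs over $\R$, by (e). Twisted groups do not exist over $\R$, but they do over $\Q$.

\begin{Cor}\label{cor:Q}
The automorphism $(s,t,x,y,z)\mapsto(s,-t,-y,x,z)$ of the $\Q$-rational conic bundle
\[s(x^2+y^2)+t(x^2+2xy-y^2)=s(s^2+2t^2)(s^2+7t^2)z^2\]
generates a maximal algebraic subgroup of $\Bir_\Q(\PP^2)$. It is cyclic of order $4$ and belongs to family $(10)$.
\end{Cor}

The general plan is that of \cite{B09,RZ18,SZ21}: regularise the group, pass to a Mori fibre space and study its equivariant links. The main additional work concerns finite groups on conic bundles (Section~\ref{sec:CB}), where a maximal group may have more than one Mori fibre space.

\section{First steps}

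We denote by $\k^s\subset\bk$ a separable and an algebraic closure of $\k$. Degrees and intersection numbers are taken over $\k$. A \emph{conic bundle} is a morphism $\pi\colon X\to\PP^1$ with $\pi_*\mathcal O_X=\mathcal O_{\PP^1}$ and $-K_X$ relatively ample. Its fibres are plane conics, and $f$ is the class of the fibre over a rational point.

\subsection{Algebraic groups}
A subgroup of $\Bir_\k(\PP^2)$ is \emph{bounded} if its elements have bounded degree. Algebraic subgroups are bounded. If a bounded group normalises another one, their product is bounded.

\begin{Lem}\label{lem:regularise}
A bounded group $G$ is conjugate to a group of automorphisms of a surface that fixes an ample class. The maximal algebraic subgroups are therefore the maximal bounded subgroups.
\end{Lem}
\begin{proof}
Over $\bk$, the closure of $G$ is a linear algebraic group \cite[\S2]{BF13}, which acts regularly on a normal projective model \cite{Bri22} and fixes an ample class on it. So there are a finite extension $\k'/\k$ and a finite-dimensional $\k'$-subspace $W\subset\k'(x,y)$, containing $1$ and generating the field, such that $g^*W=\lambda_gW$ with $\lambda_g\in\k'(x,y)^*$ for all $g\in G$.

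The norm from $\k'(x,y)$ to $\k(x,y)$ restricts to a form on the $\k$-vector space $W$. Let $W_0\subset\k(x,y)$ be the $\k$-span of its coefficients. Then $g^*W_0=\Nm(\lambda_g)W_0$, and $W_0$ contains the coefficients of the characteristic polynomials of all elements of $W$. Thus $W_0$ defines a generically finite equivariant map to a projective space on which $G$ acts linearly. Normalise the image in $\k(x,y)$ and take the minimal resolution $X$. The group $G$ acts on $X$ and fixes a class of positive square. By the Hodge index theorem it acts on $\Pic(X)$ through a finite group, so it fixes an ample class. Finally, the stabiliser of an ample class in $\Aut_\k(X)$ is an algebraic subgroup.
\end{proof}

\subsection{Minimal surfaces}
Castelnuovo's criterion, the factorisation of birational maps into blow-ups, and the cone and contraction theorems hold for regular surfaces over any field \cite{Tan18}, \cite[\S\S2--3]{BFSZ}. We also use the following facts, which are classical over perfect fields. Recall that our surfaces are rational, hence geometrically integral with $H^1(X,\mathcal O_X)=0$.

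\begin{Thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item {\rm\cite[Theorem C, Corollary 4.44]{BFSZ}} A del Pezzo surface of Picard rank $1$ is $\PP^2$, is a quadric, or has degree $6$ or $5$. Degree $6$ does not occur if $\k=\k^s$. A conic bundle of Picard rank $2$ is some $\FF_n$, or a del Pezzo surface obtained by blowing up a point of degree $2$ on a quadric or a point of degree $4$ on $\PP^2$.
\item {\rm\cite{Rei94}, \cite[\S2]{BT24}} A del Pezzo surface of degree $1$, $2$, $3$, $4$ is, by its anticanonical ring, respectively a double cover of $\PP(1,1,2)$, a double cover of $\PP^2$, a cubic in $\PP^3$, an intersection of two quadrics in $\PP^4$.
\end{enumerate}
\end{Thm}

A \emph{$G$-Mori fibre space} is a del Pezzo surface with $\rho^G=1$, or a \emph{$G$-conic bundle}, that is, a conic bundle preserved by $G$ with $\rho^G=2$. By Lemma~\ref{lem:regularise} and the equivariant minimal model program \cite[Example 2.18]{KM98}, every bounded group $G$ acts on a $G$-Mori fibre space. If $G\subset\Bir_\k(X,\pi)$, we can choose a $G$-conic bundle with the same generic fibre. A del Pezzo surface with $\rho^G=2$ has exactly two extremal $G$-contractions.

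A \emph{link} from a $G$-Mori fibre space $X$ is one of the following operations.
\begin{enumerate}[(i)]
\item If $\rho^G(X)=1$, blow up an orbit in general position and take the other contraction.
\item If $X$ is a $G$-conic bundle, perform an \emph{elementary transformation}. Its centre is an orbit contained in smooth fibres and meeting each geometric fibre in at most one reduced point. We blow it up and contract the strict transforms of these fibres.
\item If $X$ is a $G$-conic bundle and a del Pezzo surface, take the other contraction.
\end{enumerate}

The next lemma is the Sarkisov program of \cite[Appendix]{Cor95} and \cite{Isk96}. We repeat the argument, because we need it equivariantly over any field and with a target that need not be minimal.

\begin{Lem}\label{lem:sarkisov}
Let $X\dashrightarrow X'$ be a $G$-equivariant birational map from a $G$-Mori fibre space to a del Pezzo surface, or to a conic bundle preserved by $G$. There is a sequence of links $X\dashrightarrow X_n$ such that $X'\dashrightarrow X_n$ is a morphism, and in the second case a morphism of conic bundles. If the given map is a map of conic bundles, elementary transformations suffice.
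\end{Lem}
\begin{proof}
Choose an ample class $A'=-\mu'K_{X'}+b'f'$, with $b'f'=0$ in the first case and $b'>0$ in the second. Let $p\colon W\to X$ and $q\colon W\to X'$ be an equivariant resolution, with total exceptional divisors $E_i$ and $E'_j$. The class $A=p_*q^*A'$ is nef and invariant, so $A=-\mu K_X+bf$ with $\mu>0$, where $b=0$ if $\rho^G(X)=1$. Write $q^*A'=p^*A-\sum m_iE_i$.

Suppose that $b\geq0$ and all $m_i\leq\mu$. We have
\[\mu K_W+q^*A'=bp^*f+\sum(\mu-m_i)E_i,\qquad \mu'K_W+q^*A'=b'q^*f'+\mu'\sum E_j'.\]
Both classes are effective. Pushing the first to $X'$ gives $\mu\leq\mu'$, and pushing the second to $X$ gives $\mu'\leq\mu$. The right-hand sides are then Zariski decompositions of the same class. Hence $bp^*f=b'q^*f'$, and $p$ contracts every curve contracted by $q$. This is the claim with $X_n=X$.

Suppose that some $m_i>\mu$. Multiplicities do not increase at infinitely near points, so an orbit $\Sigma\subset X$ has multiplicity $m>\mu$. Let $\eta\colon Y\to X$ be its blow-up and $E$ the exceptional divisor.

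If $\rho^G(X)=1$, then $-mK_Y=(\eta^*A-mE)-(m-\mu)\eta^*K_X$ is a sum of two independent invariant nef classes, so it is ample. We perform the link (i). Since $\mu K_Y+\eta^*A-mE=-(m-\mu)E$, this decreases $\mu$.

If $X$ is a $G$-conic bundle, then $A$ has degree $2\mu$ on a fibre and $\mu$ on a line in a fibre, over the residue field of the base point. So a fibre meeting $\Sigma$ is an integral conic, and meets it in a single rational regular point. It is therefore smooth, and we perform the link (ii). This preserves $\mu$ and replaces $m$ by $2\mu-m$, so it decreases $A^2$.

Finally, if $b<0$, then $-\mu K_X=A-bf$ is ample. We perform the link (iii), which decreases $\mu$ because $\mu K_X+A=bf$.

The denominator of $\mu$ is at most $9$ and $A^2$ is a positive integer, so the process ends. For a map of conic bundles, once all $m_i\leq\mu$ we obtain $b\geq0$ by increasing $b'$.
\end{proof}

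Applying this to a Mori fibre space $X'$ of a bounded group containing $G$, we obtain the following criterion.

\begin{Cor}\label{cor:criterion}
Let $X$ be a $G$-Mori fibre space. Then $G$ is maximal provided that, for every $X_n$ obtained from $X$ by $n\geq0$ links,
\begin{enumerate}
\item $G$ is relatively maximal if $X_n$ is a $G$-conic bundle, and
\item $G=\Aut_\k(Y)$ for every del Pezzo surface $Y$ with a birational $G$-morphism to $X_n$.
\end{enumerate}
\end{Cor}

In (2), the surface $X_n$ is itself del Pezzo, and $Y\to X_n$ blows up a union of orbits in general position.

\section{Rational del Pezzo surfaces}\label{sec:DP}

\begin{Lem}\label{lem:dP12}
A del Pezzo surface $X$ of degree $1$ or $2$ has a central involution $\gamma\in\Aut_\k(X)$ with $\rho^{\langle\gamma\rangle}(X)=1$, and no $\Aut_\k(X)$-orbit is in general position.
\end{Lem}
\begin{proof}
By Theorem~\ref{thm:known}(1), $X$ has Picard rank at least $2$. So the double cover in Theorem~\ref{thm:known}(2) is separable, and we take its involution. An orbit in general position would be a rational fixed point of $\gamma$ on a surface of degree $2$. The cover is not \'etale there, so some anticanonical curve is singular at this point. On the blow-up, $-K-E$ is then effective of anticanonical degree $0$, which is impossible.
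\end{proof}

\begin{Lem}\label{lem:dP4}
Let $\car\k\neq2$, and let $G$ act on a quartic del Pezzo surface in $\PP^4$ and contain the change of sign $\iota$ of one coordinate. Then $\iota$ fixes every geometric point of an orbit in general position.
\end{Lem}
\begin{proof}
The quotient by $\iota$ is a quadric surface. If $P\neq\iota(P)$, both points lie on the preimage of a line. This curve has degree $2$, so its strict transform has anticanonical degree at most $0$.
\end{proof}

For a smooth quartic and $\car\k\neq2$ we recall the following \cite[\S8.6]{Dol12}. The five singular quadrics containing it correspond to five such involutions $\iota_1,\dots,\iota_5$, generating $(\Z/2\Z)^4$, and to five pairs of conic bundles. In $K^\perp$ these pairs give the vectors $\pm e_1,\dots,\pm e_5$, on which the Weyl group $W(D_5)$ acts by permutations and even changes of sign. The involution $\iota_i$ fixes $e_i$ and changes the sign of the other $e_j$.

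\begin{Lem}\label{lem:dPlarge}
Let $X$ be a del Pezzo surface of degree at least $6$ and $G=\Aut_\k(X)$, and assume $\rho^G(X)=1$. Then $X$ is $\PP^2$, a quadric $xy=\Nm_{L/\k}(u)$ with $L$ split or a field, or a sextic. It has no orbit in general position, except possibly in the following cases.
\begin{enumerate}
\item $X$ is a quadric and $L/\k$ is inseparable. Then the only finite orbit is the point $x=y=0$, the only $G$-surfaces birational to $X$ are $X$ and its blow-up at this point, and $G$ is maximal.
\item $X$ is the quadric with $L/\k=\mathbf F_4/\mathbf F_2$. Then $G$ is not maximal.
\item $X$ is a sextic and $\k=\mathbf F_2$. If there is such an orbit, then $G$ is not maximal.
\end{enumerate}
\end{Lem}

For perfect fields, compare \cite{SZ21}, where the field $\mathbf F_2$ is also exceptional.

\begin{proof}
The blow-up of $\PP^2$ along a subscheme of degree $1$ or $2$ has an invariant negative curve. So the first claim follows from Theorem~\ref{thm:known}(1). Let $\Sigma$ be an orbit in general position.

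\emph{The plane.} No three geometric points of $\Sigma$ are collinear. If $|\k|\geq3$, a group of transvections moving a point of $\Sigma$ contradicts this. If $|\k|=2$, the group of four transvections with centre $P\in\PP^2(\k)$ shows that each point of $\Sigma$ lies on a rational line through $P$. As this holds for all $P$, we get $\Sigma=\PP^2(\k)$, which has three collinear points.

\emph{Quadrics.} On $\PP^1\times\PP^1$ every orbit has two points on a line. If $L/\k$ is a separable field extension, then $X$ is the Weil restriction of $\PP^1_L$. The unipotent subgroups of $\PGL_2(L)$ give $|L|\leq\deg\Sigma\leq7$, so $L=\mathbf F_4$.

In that case $|G|=120$. Consider the symplectic form $B=\mathrm{Tr}\circ\det$ on $\mathbf F_4^2=\mathbf F_2^4$ and the smooth cubic surface $B(v,\mathrm{Fr}\,v)=0$ in $\PP^3$. It has $15$ rational points, which lie on the five disjoint lines given by the $\mathbf F_4$-lines. Contracting these gives a surface of degree $8$ with five rational points, which is $X$. The five lines are preserved by $\mathrm{SL}_2(\mathbf F_4)\rtimes\Z/2\Z$, of order $120$. So $G$ is conjugate to a proper subgroup of $\mathrm{Sp}_4(\mathbf F_2)$.

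If $L/\k$ is inseparable, then $\mathrm{SL}_2(L)$ acts on $X$ by congruence on the matrices $\left(\begin{smallmatrix}x&u\\u&y\end{smallmatrix}\right)$. It preserves the pencil $[x:y]$ and has no finite orbit on its base. So the blow-up $Y$ of the point $x=y=0$ has no finite orbit, and every equivariant birational map from $Y$ to a surface is a morphism. As $Y$ has only one negative curve, (1) follows.

\emph{Sextics, $\k$ infinite.} By Theorem~\ref{thm:known}(1), $X_{\k^s}$ is the blow-up of $\PP^2$ or of a quadric along a reduced subscheme $Z=\operatorname{Spec}R$. Suppose that the quadric has Picard rank $1$. If $Z$ is one point, then $X_{\k^s}$ has just two extremal rays, of different types, contradicting $\rho^G(X)=1$. If $Z$ is two points, then $X_{\k^s}$ is also a blow-up of $\PP^2$. So we may assume that we blow up $\PP^2$ or $\PP^1\times\PP^1$.

This surface is $\PP(R)$ or $\PP(R)^2$, respectively. The smooth connected group $T=R^*/\mathbb G_m$, respectively $T=(R^*/\mathbb G_m)^2$, acts on it, fixes $Z$, and is simply transitive on an open set. Its $\k^s$-points are the automorphisms acting trivially on $Z$ and on the Picard group, so they have finite index in $\Aut_{\k^s}(X)$. Therefore $T$ descends to $\k$. As $X(\k)$ is dense in $X$, the group $T(\k)$ is dense in $T$, so $T$ fixes the geometric points of $\Sigma$. But the fixed points of $T$ lie over $Z$ or over the rulings through $Z$. They are thus on exceptional curves, and not in general position.

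\emph{Sextics, $|\k|=q$.} The complement of the hexagon of lines is a torus $T$, and $G$ is the semi-direct product of $T(\k)$ with the centraliser of Frobenius in the symmetry group of the hexagon. Since $\rho^G(X)=1$, Frobenius is a rotation, so $|T(\k)|$ is $(q\pm1)^2$ or $q^2\pm q+1$. The set $\Sigma(\bk)$ is a union of cosets of $T(\k)$ and has at most five points. Three cases remain.

If $q=3$ and $T$ is split, a coset has two points on a conic, so it is not in general position. If $q=2$ and $T$ is split, then $G$ has order $12$ and fixes $1\in T$, whose blow-up has automorphism group $\Sym_5$.

Finally, let $q=2$, $|T(\k)|=3$ and $|G|=18$. Then $\Sigma$ is one coset. Its image under the Lang isogeny is fixed by a rotation of order $6$, so $\Sigma=T(\k)$. Let $Y$ be the blow-up, with exceptional curves $E_j$, and let $f_i$ be the three conic classes of $X$. Contracting the three disjoint lines $-K_Y-f_i$ gives a sextic whose three conic classes $-K_Y-E_j$ are defined over $\k$. The order of its automorphism group is a multiple of $12$, so $G$ is not maximal.
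\end{proof}

\begin{Prop}\label{prop:ranktwo}
Let a maximal algebraic subgroup $G$ act on a del Pezzo surface $Y$ with $\rho^G(Y)=2$. Then $Y$ is the blow-up in Lemma~$\ref{lem:dPlarge}(1)$, or a $G$-conic bundle with $K_Y^2\in\{3,4\}$.
\end{Prop}
\begin{proof}
The group $G$ is the full automorphism group of every del Pezzo surface on which it acts. So $K_Y^2\geq3$ by Lemma~\ref{lem:dP12}. If both contractions are conic bundles, with fibres $f,f'$, then $K_Y^2=8/(f\cdot f')$. The value $8$ would give $Y=\PP^1\times\PP^1$ and $\rho^G(Y)=1$. Hence $K_Y^2=4$.

Otherwise $\eta\colon Y\to X$ blows up an orbit of degree $r\leq K_X^2-3$, with exceptional divisor $E$. If $K_X^2\geq6$, we apply Lemma~\ref{lem:dPlarge}. If $K_X^2=4$, then $Y$ is a cubic with an invariant line, so it is a $G$-conic bundle.

Let $K_X^2=5$, so that $r\leq2$. The lattice $\Pic(Y)^G=\Z\eta^*K_X\oplus\Z E$ is anisotropic, so the other contraction is birational. Its exceptional divisor $-a\eta^*K_X-bE$, with $a\geq1$, lies over an orbit of degree $r'\leq4+r$, and
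\[5a^2-rb^2=-r',\qquad 5a-rb=r'.\]
Thus $b\equiv0$ or $-1$ modulo $5$. In the second case $r'=r$, whence $a=b-1$ and $b=(5+r)/(5-r)\notin\Z$. So $r'=5$. We obtain an orbit of degree $5$ in general position on a surface of degree $10-r\geq8$, which contradicts Lemma~\ref{lem:dPlarge}.
\end{proof}

\section{Groups acting on conic bundles}\label{sec:CB}

In this section $\pi\colon X\to\PP^1$ is a $G$-conic bundle, $F=\k(t)$ is the function field of the base, and $C$ is the generic fibre. The action on the base gives an exact sequence
\[1\to G_\pi\to G\to H\to1,\qquad G_\pi\subset\Aut_F(C),\quad H\subset\PGL_2(\k).\]
If $G$ preserves a section, then all fibres are irreducible, because $\rho^G(X)=2$. So $X$ is then a Hirzebruch surface.

\begin{Lem}\label{lem:largeK}
If $C$ is not smooth or $H$ is infinite, then $K_X^2\geq5$. If $K_X^2\geq5$, then $X$ is a Hirzebruch surface or a del Pezzo surface.
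\end{Lem}
\begin{proof}
Contracting one component of each reducible fibre makes these fibres smooth and gives a conic bundle $X_0$ as in Theorem~\ref{thm:known}(1). If $C$ is not smooth, then $X=X_0$ and we are done.

Let $C$ be smooth and $H$ infinite. The non-smooth fibres lie over a finite $H$-invariant set, which has degree at most $2$. This settles the case $X_0=\FF_n$. Otherwise $X_0$ has a non-smooth fibre, so $K_X^2\geq K_{X_0}^2-1$. It remains to exclude that $X_0$ is the blow-up of a point $\operatorname{Spec}\kappa\subset\PP^2$ of degree $4$. An automorphism of $\PP^2$ that is the identity on this point is multiplication by some $\lambda\in\kappa$ on a three-dimensional subspace of $\kappa$. Then $[\k(\lambda):\k]$ divides $3$ and $4$, so the automorphism is trivial. Thus $\Aut_\k(X_0)$ is finite, although it contains a subgroup of finite index of $G$.

Now let $K_X^2\geq5$, with $-K_X$ not ample. There is an integral curve on which $K_X$ has non-negative degree. Let $D$ be the sum of its $G$-orbit. Riemann--Roch gives $h^0(-K_X-f)\geq K_X^2-2>0$, and $D$ is in the fixed part of this system. Hence $D\cdot f\leq2$. If $D\cdot f=2$, then $D=-K_X-bf$ with $2b\geq K_X^2$. This is impossible, because $b=\chi(\mathcal O_D)\leq h^0(\mathcal O_D)\leq2$. So $D$ is an invariant section.
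\end{proof}

\subsection{Twisted groups}\label{ssec:twisted}
Let $\car\k\neq2$ and let $\sigma\in\Aut_F(C)$ be an involution. Then $C$ has an affine equation $q(x,y)=1$, on which $\sigma$ acts as $-1$. Let $d$ be the discriminant of $q$. The double cover $\Gamma$ of $\PP^1$ fixed by $\sigma$ is geometrically irreducible if and only if $d\notin\k^*F^{*2}$. Assume this, and put $M=F(\sqrt d)=\k(\Gamma)$.

We can identify $(F^2,q)$ with $(M,e\Nm_{M/F})$ for some $e\in F^*$. The centraliser of $\sigma$ in $\Bir_\k(X,\pi)$ is the group of semilinear isometries
\begin{equation}\label{eq:semilinear}
v\mapsto c\,h(v),\qquad h\in\Aut_\k(M),\ h(F)=F,\quad c\in M^*,\quad h(e)=e\Nm(c).
\end{equation}
The Klein four-groups in $\Aut_F(C)$ containing $\sigma$ correspond to the pairs of orthogonal lines $\{Fv,F\sqrt d\,v\}$. So a finite group with $G_\pi=\langle\sigma\rangle$ is twisted if and only if it preserves no such pair. In particular, a twisted group preserves no line.

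\begin{Lem}\label{lem:twisted}
Let $G$ be twisted.
\begin{enumerate}
\item The extension of $H$ by $\langle\sigma\rangle$ does not split. In particular $|H|$ is even.
\item No involution of $H$ fixes a geometric branch point of $\Gamma\to\PP^1$.
\item $X$ has an equation $q(x,y)=c(s,t)z^2$, where the coefficients of $q$ are forms in $s,t$ of the same positive degree, and $c\cdot\operatorname{disc}q$ is square-free. The group $H$ preserves the divisor of $c$.
\item Let an involution $\gamma\in G$ fix a smooth geometric fibre pointwise. After any equivariant elementary transformations, $\gamma$ or $\gamma\sigma$ fixes the corresponding fibre pointwise.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) A splitting would have a non-zero invariant vector in $M$, by Galois descent.

(2) The involution and the deck transformation would generate a Klein four-group fixing a point of $\Gamma$. This point is separable over $\k$, hence smooth. But a tame stabiliser of a smooth point of a curve is cyclic.

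(3) The eigenspaces of $\sigma$ split $\pi_*\mathcal O_X(-K_X)$ into $G$-stable bundles of ranks $2$ and $1$. This gives the equation and the invariance of the divisor of $c$. The discriminant is square-free because $X$ is regular. The bundle of rank $2$ has the form $\mathcal O(n)^2$, since otherwise its line subbundle of largest degree would give a $G$-stable line.

(4) The new fibre is smooth. The curve $\Gamma=\{z=0\}$ is regular, so it is unchanged. Thus $\gamma$ and $\sigma$ fix the two points of $\Gamma$ on the new fibre, and $\sigma$ acts on this fibre as the only involution that does so.
\end{proof}

\subsection{The relatively maximal groups}

\begin{Prop}\label{prop:relative}
Suppose that $C$ is smooth and $H$ is finite. After a birational map of conic bundles, one of the following holds.
\begin{enumerate}[\rm(a)]
\item $G$ fixes a point of $C$ that is rational or purely inseparable over $F$.
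\item $X=\PP^1\times\PP^1$ and $G\subset\PGL_2(\k)^2$.
\item $G$ acts on an exceptional conic bundle with $L\neq\mathbf F_2\times\mathbf F_2$ and preserves the curve $z=0$.
\item $G$ acts on a diagonal conic bundle and normalises the group $V$ of sign changes, and $G_\pi\subset V$.
\item $G$ is twisted.
\end{enumerate}
In case {\rm(a)}, $G$ is not relatively maximal.
\end{Prop}
\begin{proof}
Write $\Aut_F(C)=A^*/F^*$ for a quaternion algebra $A$, on which $G$ acts semilinearly. Let $\lambda$ be the ratio of the eigenvalues of some $g\in G_\pi$. The trace of $g$ on $\pi_*\mathcal O_X(-K_X)$ is $\lambda+1+\lambda^{-1}$, and it is a regular function on $\PP^1$. Hence
\begin{equation}\label{eq:trace}\lambda+\lambda^{-1}\in\k.\end{equation}

\emph{Step 1: in case {\rm(a)}, $G$ can be enlarged.} Let $U\subset\Aut_F(C)$ be the group of unipotent elements fixing the point. It is abelian and normalised by $G$. It contains a non-constant family of matrices depending rationally on a parameter in $F$, so it is unbounded. Pick $u\in U\setminus G$.

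If the point is rational, then $U\simeq F$ and $G$ acts $\k$-linearly on $U$. By \eqref{eq:trace}, $G_\pi$ acts by constant scalars, so the conjugates of $u$ span a finite-dimensional $\k$-vector space. If the point is not rational, either $G_\pi$ is trivial, which is treated in Step 5, or the point has degree $2$ and $\car\k=2$. Then $G_\pi\subset U$ and $U$ has exponent $2$, so the conjugates of $u$ generate a finite group. In both cases $G$ normalises a bounded group that it does not contain.

\emph{Step 2: if $[G_\pi,G_\pi]$ fixes no geometric point of $C$, then {\rm(b)} holds.} Let $\Delta\subset A^*$ be the commutator subgroup of the preimage of $G_\pi$. Its elements have norm $1$, so their traces are in $\k$ by \eqref{eq:trace}. By Burnside's theorem $\Delta$ contains an $F$-basis of $A$. The trace form shows that all elements of $\Delta$ have coordinates in $\k$ in this basis. So the $\k$-span of $\Delta$ is a $G$-stable $\k$-form of $A$. Hence $G$ acts diagonally on $C_0\times\PP^1$ for a conic $C_0$ over $\k$, and $C_0\simeq\PP^1$ since $X$ is rational.

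\emph{Step 3: if $G$ normalises a torus $T=(L\otimes F)^*/F^*$, with $L$ \'etale quadratic over $\k$ and $L\neq\mathbf F_2\times\mathbf F_2$, then {\rm(a)} or {\rm(c)} holds.} The open $T$-orbit in $C$ has an equation $\Nm(u)=c$, with $c\in F^*$ and $u\in L\otimes\k(X)$ an eigenfunction of $T$. Let $g\in G$ act on $L$ trivially or by conjugation, according to whether it preserves or inverts the characters of $T$. Then $G$ preserves the eigenspace $(L\otimes F)u$.

By \eqref{eq:trace}, the subgroup $G\cap T$, of finite index in $G$, multiplies $u$ by elements of $L^*$. So the $G$-translates of $u$ generate a $G$-stable line bundle on $\PP^1_L$. If $L$ is split and $G$ acts trivially on it, we are in case (a). Otherwise this bundle is $\mathcal O(n)$ for a single integer $n$. Taking for $u$ a homogeneous generator, we see that $G$ acts linearly on $(s,t)$ and by $u\mapsto\alpha u$ or $u\mapsto\alpha\bar u$, with $\alpha\in L^*$. Now $c=\Nm(u)$ is a semi-invariant homogeneous rational function of even degree. Write $c=c_0r^2$ with $c_0$ a square-free form. Then $r$ is semi-invariant, and replacing $u$ by $u/r$ gives (c).

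\emph{Step 4: if $\car\k\neq2$ and $G$ normalises a Klein four-group $V$ with $G_\pi\subset V\subset\Aut_F(C)$, then {\rm(b)}, {\rm(c)} or {\rm(d)} holds.} Diagonalising $V$ and rescaling, we write $C$ as $ax^2+by^2+cz^2=0$, with forms of degrees of the same parity and $abc$ square-free. A closed point of $\PP^1$ divides $a$ exactly when $a/b$ and $a/c$ both have odd valuation there. So the divisors of $a,b,c$ depend only on $V$ and are permuted by $G$. An element of $G$ is monomial in $x,y,z$, and comparing equations shows that the ratios of its three coefficients are constant. It is thus an automorphism. If at most one of $a,b,c$ is constant we get (d), if two are we get (c), and if all are we get (b).

\emph{Step 5: conclusion.} Suppose that $G_\pi\neq1$ and that Step 2 does not apply. Put $B=G_\pi$ if $G_\pi$ is abelian, and $B=[G_\pi,G_\pi]$ otherwise. This is a non-trivial normal subgroup of $G$.

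If $B$ has no geometric fixed point, then $G_\pi$ is abelian, so it is a Klein four-group and $\car\k\neq2$. Step 4 applies. If $B$ has exactly one, we are in case (a). If it has two, then $G$ normalises the torus $T$ fixing them.

An element of $G\cap T$ of order greater than $2$ has a lift to $A$ of trace $1$, whose norm is in $\k$ by \eqref{eq:trace}. This lift generates an algebra $L$ as in Step 3. If there is no such element, then $\car\k\neq2$ and $G\cap T=\langle\sigma\rangle$ has order $2$, and $G_\pi$ is $\langle\sigma\rangle$ or a Klein four-group. Then Step 3 or Step 4 applies, or $G$ is twisted by definition.

Finally, let $G_\pi=1$. Then $C$ descends to a smooth conic over $F^H$, which has an involution $\sigma$. So $G$ is not relatively maximal, and we apply the above to $G\times\langle\sigma\rangle$. This group is not twisted, by Lemma~\ref{lem:twisted}(1).
\end{proof}

\begin{Cor}\label{cor:relative}\leavevmode
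\begin{enumerate}
\item Let $X$ be diagonal, or exceptional with $L\neq\mathbf F_2\times\mathbf F_2$, and $G=\Aut_\k(X,\pi)$. Then $X$ is a $G$-conic bundle without equivariant elementary transformations, and $G$ is relatively maximal.
\item A bounded subgroup of $\Bir_\k(X,\pi)$ containing a twisted group is twisted.
\item If $K_X^2\leq4$, then $G$ is relatively maximal if and only if $(X,G)$ is as in $(1)$ or $G$ is maximal among twisted groups.
\end{enumerate}
\end{Cor}
\begin{proof}
(1) The group $G_\pi$ contains $V$, respectively the conjugation $u\mapsto\bar u$ and a non-trivial element of norm $1$ of $L$. So it exchanges the components of each singular geometric fibre, and has no fixed point on any smooth one. Hence $X$ has no elementary transformation, and no other conic bundle dominates it equivariantly. Now apply Lemma~\ref{lem:sarkisov}.

(2) Let $G$ be twisted, and let $G'\supset G$ act on a $G'$-conic bundle $X'$, with image $H'$ in $\PGL_2(\k)$. Suppose first that $H'$ is finite, and apply Proposition~\ref{prop:relative}. In cases (a) and (b), the curve $\Gamma$ would be geometrically reducible. For the same reason, in case (c) the involution $\sigma$ differs from $u\mapsto-u$. These two then generate a Klein four-group normalised by $G$. In case (d), $V$ is such a group. So $G'$ is twisted.

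Suppose now that $H'$ is infinite, so that $K_{X'}^2\geq5$ by Lemma~\ref{lem:largeK}. Its proof shows that the non-smooth fibres of $X'$ lie over a set of degree at most $2$. The same then holds for a $G$-conic bundle obtained by contracting $X'$. But by Lemma~\ref{lem:twisted}(3) this degree is $2\deg q+\deg c\geq3$, where $\deg q\geq1$ is the degree in $s,t$ and $\deg c\equiv\deg q\pmod 2$.

(3) Combine Lemma~\ref{lem:largeK} and Proposition~\ref{prop:relative} with (1) and (2), noting that $\PP^1\times\PP^1$ is exceptional. By (1) and Lemma~\ref{lem:sarkisov}, the diagonal or exceptional model is $X$ itself.
\end{proof}

\begin{Rmk}\label{rmk:Lambda}
Fix $M=F(\sqrt d)$ with $d\notin\k^*F^{*2}$, and a finite group $H\subset\Aut_\k(M)$ that preserves $F$ and acts faithfully on it. Let $\Lambda(M,H)$ be the abelian group of pairs
\[(e,(c_h))\in F^*\times Z^1(H,M^*/{\pm1}),\qquad h(e)=e\Nm(c_h),\]
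modulo the pairs $(\Nm(v),(h(v)/v))$ with $v\in M^*$. By Hilbert's Theorem 90, it is an extension of $\ker\big(H^2(H,\pm1)\to H^2(H,M^*)\big)$ by a quotient of $(F^H)^*$.

By \eqref{eq:semilinear}, a class $\xi\in\Lambda(M,H)$ defines a group $G$ acting on the conic $e\Nm(v)=1$. Isomorphic triples $(M/F,H,\xi)$ correspond to groups conjugate by a map preserving the fibrations. The group $G$ is twisted if and only if $(c_h)$ is non-trivial in $H^1(H,M^*/\langle F^*,\sqrt d\rangle)$. It is then maximal among twisted groups if and only if $\xi$ is not the restriction of a class in $\Lambda(M,H')$ for any such group $H'\supsetneq H$. Family (10) consists of the triples with these two properties whose $G$-conic bundle is rational and not del Pezzo.
\end{Rmk}

\subsection{Conic bundles with few singular fibres}
Let $X$ be exceptional or diagonal, or let $G$ be twisted. Then $X$ has an equation $q(x,y)=cz^2$. Its \emph{type} is the triple $(a_1,a_2,a_3)$ of the degrees of the coefficients of $x^2,y^2,z^2$. By adjunction,
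\[K_X^2=8-a_1-a_2-a_3,\qquad -K_X\sim\{z=0\}+\left(2-\tfrac{a_1+a_2}2\right)f.\]

\begin{Lem}\label{lem:types}
The surface $X$ is del Pezzo if and only if its type is, up to order, $(0,0,0)$, $(0,0,2)$, $(1,1,1)$, $(0,2,2)$ or $(1,1,3)$, or its type is $(2,2,2)$ and the projection $X\subset\PP^1\times\PP^2\to\PP^2$ is finite. For a diagonal bundle, this finiteness means that $a,b,c$ are linearly independent.
\end{Lem}
\begin{proof}
The curve $z=0$ has anticanonical degree $4-a_3$. In the diagonal case the three variables play the same role, and otherwise $a_1=a_2$. So if $X$ is del Pezzo, all $a_i\leq3$ and their sum is at most $7$. Apart from the listed types this leaves $(3,3,1)$. There the anticanonical pencil is $[x:y]$, and a geometric component of the fibre $c=0$ is properly contained in one of its members. This is impossible for an ample class of square $1$.

The first five types are respectively $\PP^1\times\PP^1$, a sextic del Pezzo surface, a divisor of bidegree $(1,2)$ in $\PP^1\times\PP^2$, a double cover of $\PP^1\times\PP^1$ branched in bidegree $(2,2)$, and a cubic surface. For the type $(2,2,2)$, the projection to $\PP^2$ is the anticanonical map.
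\end{proof}

\begin{Lem}\label{lem:K2}
Let $G$ be twisted and relatively maximal. If $X$ is not del Pezzo, then neither is any $X'$ obtained from it by equivariant elementary transformations.
\end{Lem}
\begin{proof}
By Lemma~\ref{lem:types} we may assume that $X$ and $X'$ have type $(2,2,2)$. Then $X$ is the minimal resolution of a normal double cover of $\PP^2$. Its involution $\gamma$ acts on $X$ and commutes with $G$. The edges of the invariant nef cone are spanned by $f$ and $-K_X$, so $\gamma$ preserves $f$. Hence $\gamma\in G$.

The fibres embed into $\PP^2$. So $\gamma$ acts non-trivially on the base, and fixes two geometric fibres pointwise. These are smooth, because the fixed locus of $\gamma$ is regular. By Lemma~\ref{lem:twisted}(4), $\gamma$ or $\gamma\sigma$ fixes a smooth fibre of $X'$ pointwise. It then acts trivially on the anticanonical plane of $X'$, so it is the involution of this double cover. Since $\rho^G(X')=2$, the cover is not finite.
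\end{proof}

\begin{Prop}\label{prop:K3}
Let $X$ be del Pezzo of degree $3$. Then $G$ is maximal if and only if $(X,G)$ is in family $(8)$. In that case the only other $G$-Mori fibre space linked to $X$ is the quartic obtained by contracting the invariant line.
\end{Prop}
\begin{proof}
By Corollary~\ref{cor:relative} we may assume that $\car\k\neq2$ and that $X\subset\PP^3$ is given by $sq_1(x,y)+tq_2(x,y)+c(s,t)=0$. Write $c=sc_1+tc_2$. Contracting the line $s=t=0$ gives
\[S\colon\quad q_1+c_1=tv,\quad q_2+c_2=-sv\quad\text{in }\PP^4,\]
and the line is sent to the point $P$ where only $v$ is non-zero.

Let $G$ be maximal, so that $G=\Aut_\k(X)=\Aut_\k(S)$. If $c$ has a linear factor, we may assume that it is $s$ and that $c_2=0$. Then $t$ occurs only in the first equation, which is quadratic in $t$ because $c$ is square-free. Exchanging its two roots is an automorphism of $S$ that moves $P$, a contradiction. So $c$ is irreducible. No involution of $\PP^1$ preserves a point of degree $3$, so $G$ is not twisted, by Lemma~\ref{lem:twisted}. Hence $X$ is diagonal, and it is in family (8).

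Conversely, let $X$ be in family (8), with $q_1=x^2$ and $q_2=y^2$. By Lemma~\ref{lem:dP4}, an orbit in general position on $S$ lies in $\{x=y=0\}$. This set consists of $P$ and a point of degree $3$. If the latter were in general position, $V$ and the involution of Lemma~\ref{lem:dP12} would generate $(\Z/2\Z)^3$ on a del Pezzo surface of degree $1$. This group would act faithfully on the tangent plane at the anticanonical base point, which is impossible. So the only link from $S$ leads back to $X$.

The discriminant of the pencil of quadrics of $S$ is $stc(s,t)$, so the pencil has exactly two rational singular members. Therefore $\Aut_\k(S)$ preserves $\{x=y=0\}$ and fixes $P$, and it equals $G$. We conclude by Corollaries~\ref{cor:criterion} and \ref{cor:relative}(1).
\end{proof}

\begin{Prop}\label{prop:K4}
Let $X$ be del Pezzo of degree $4$. Then $G$ is maximal if and only if, up to exchanging the two fibrations, $(X,G)$ is in family $(9)$. In that case every surface linked to $X$ is a quadratic twist of $X$ in family $(9)$, obtained by elementary transformations of $\pi'$.
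\end{Prop}
\begin{proof}
Let $G$ be maximal, so that $G=\Aut_\k(X)$. By Corollary~\ref{cor:relative} and Lemma~\ref{lem:types}, $\car\k\neq2$ and $X$ is a double cover of $\PP^1\times\PP^1$, with involution $\sigma$ and fibrations $\pi,\pi'$. For each fibration, $X$ is diagonal or $G$ is twisted.

Suppose that $G$ is twisted for both. By Lemma~\ref{lem:twisted}, $H=G/\langle\sigma\rangle$ has even order, and its involutions fix no singular geometric fibre. The roots of the two discriminants have odd multiplicities, so each has four distinct roots and $X$ is smooth. On each set of roots, $H$ acts as a subgroup of $\Sym_4$ without transpositions. So either $|H|=2$, or $H$ is transitive on both sets and is $\Z/4\Z$, $(\Z/2\Z)^2$ or $\mathfrak A_4$. The extension does not split over a Sylow $2$-subgroup, so there is $g\in G$ with $g^2=\sigma$.

Let $\sigma=\iota_1$, and consider the root lattice $D_4\subset\Pic(X_{\k^s})$ in the span of $e_2,\dots,e_5$. On it $g^2=-1$. Its Galois-invariant part is non-zero by Theorem~\ref{thm:known}(1), so it has rank $2$ or $4$. On the orthogonal complement the Galois group commutes with $g$, so it acts by powers of $g$. It also lies in a parabolic subgroup of $W(D_4)$ of rank at most $2$, which has no element of order $4$. So it acts trivially, or through the product of the reflections in two orthogonal roots.

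If the action is trivial, or the roots are $e_2\pm e_3$, then $\iota_2$ is defined over $\k$. It exchanges $\pi$ and $\pi'$, which is absurd. So, up to order and signs, the roots are $e_2-e_3$ and $e_4-e_5$. Exactly four of the sixteen lines $\frac12(\pm e_2\pm e_3\pm e_4\pm e_5)$ are then rational. They form two fibres of one fibration, say $\pi'$, and are sections of $\pi$. So $H$ is not transitive, and $G=\langle g\rangle$. In the notation of Section~\ref{ssec:twisted}, a section of $\pi$ is a vector $v$ with $q(v)=1$. The lines spanned by $v+g(v)$ and $v-g(v)$ are orthogonal and exchanged by $g$. This contradicts that $G$ is twisted.

We may thus assume that $\pi$ is diagonal. An orbit in general position cannot have degree $2$ or $3$, by Lemma~\ref{lem:dP12} and maximality. It cannot have degree $1$ either, since the fixed points of $V$ lie on singular fibres. So $X$ is in family (9).

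Conversely, let $X$ be in family (9). There are no elementary transformations of $\pi$, and none of $\pi'$ unless $G$ is twisted for $\pi'$. In that case let $X'$ be obtained by such transformations. It has type $(2,2,0)$, so it has a second fibration $\pi_1$.

The involution $\gamma\colon y\mapsto-y$ fixes the fibre $y=0$ of $\pi'$ pointwise. By Lemma~\ref{lem:twisted}(4), it acts trivially on the base of $\pi_1$. So $\pi$ and $\pi_1$ both restrict on $\Gamma=\{x=0\}$ to the quotient by $\gamma$. Hence $X$ and $X'$ have the same branch curve in $\PP^1\times\PP^1$, and $X'$ is given by $\kappa x^2=by^2+cz^2$ for some $\kappa\in\k^*$.

As no automorphism of $X$ exchanges $\pi$ and $\pi'$, only one singular quadric containing $X$ is rational. The same holds for $X'$, whose pencil has the same discriminant. So both automorphism groups centralise $\sigma$. Modulo $\sigma$, both consist of the automorphisms of $\PP^1\times\PP^1$ that multiply $by^2+cz^2$ by a square. Thus $\Aut_\k(X')=G$.

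By Lemma~\ref{lem:dP4}, an orbit in general position on $X'$ lies on $\Gamma$. It would then be in general position on $X$, since the two covers are isomorphic over $\k(\sqrt\kappa)$. So $X'$ is again in family (9), and Corollary~\ref{cor:criterion} applies.
\end{proof}

\section{The maximal algebraic subgroups}

\begin{Prop}\label{prop:among}
Every maximal algebraic subgroup $G$ is conjugate to a group in Theorem~$\ref{thm:classification}$.
\end{Prop}
\begin{proof}
If $G$ acts on a del Pezzo surface with $\rho^G=2$, it is in family (2), (8) or (9), by Propositions~\ref{prop:ranktwo}, \ref{prop:K3} and \ref{prop:K4}. Assume that it does not, and let $X$ be a $G$-Mori fibre space. By maximality, $G$ is $\Aut_\k(X)$ or $\Aut_\k(X,\pi)$.

If $\rho^G(X)=1$, there is no orbit in general position, and Lemma~\ref{lem:dPlarge} puts $G$ in one of the families (1)--(4). Otherwise $X$ is a conic bundle and is not del Pezzo. If $K_X^2\geq5$, then $X=\FF_n$ with $n\geq2$ by Lemma~\ref{lem:largeK}, and $\k$ is infinite by the last claim of Proposition~\ref{prop:relative}. If $K_X^2\leq4$, then Corollary~\ref{cor:relative} and Lemma~\ref{lem:types} give family (6), (7) or (10).
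\end{proof}

\begin{Prop}\label{prop:maximal}
The groups in Theorem~$\ref{thm:classification}$ are maximal.
\end{Prop}
\begin{proof}
The inseparable quadrics and the families (8) and (9) were treated in Lemma~\ref{lem:dPlarge} and Propositions~\ref{prop:K3} and \ref{prop:K4}. For the others we use Corollary~\ref{cor:criterion}.

In (1)--(4) no orbit is in general position, by Lemmas~\ref{lem:dP12} and \ref{lem:dPlarge} or by definition, so there are no links. In (5)--(7) the surface is not del Pezzo. There are no elementary transformations and $G$ is relatively maximal: in (5) because there are no finite orbits, and in (6) and (7) by Corollary~\ref{cor:relative}. In (10) the group is relatively maximal by Corollary~\ref{cor:relative}(2). By Lemma~\ref{lem:K2}, all links are elementary transformations and no del Pezzo surface is reached.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{thm:classification}$ and $\ref{thm:parametrisation}$]
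The first theorem follows from Propositions~\ref{prop:among} and \ref{prop:maximal}. By Lemma~\ref{lem:sarkisov}, a map conjugating two groups of the list is a composition of links and an isomorphism. All links were determined in the proof of Proposition~\ref{prop:maximal}. The blow-up in Lemma~\ref{lem:dPlarge}(1) and the quartic in Proposition~\ref{prop:K3} are not in the list, and the second theorem follows.
\end{proof}

\begin{center}$\ast\ast\ast$\end{center}

It remains to treat the fields $\R$ and $\Q$.

\begin{Lem}\label{lem:realtwisted}
There are no twisted groups over $\R$.
\end{Lem}
\begin{proof}
Let $G$ be twisted, acting on $M$ as in \eqref{eq:semilinear}. By Hilbert's Theorem 90, the line $F\sqrt d$ has an $H$-invariant generator $j$. Multiplication by $j$ commutes with $G$, and $d_0=j^2$ lies in $F^H=\R(u)$.

The group $H\subset\PGL_2(\R)$ is cyclic or dihedral. Call its elements of negative determinant reflections. Every conjugation-invariant function from the reflections to $\Z/2\Z$ extends to a character of $H$. So there is a character $\chi$ that is non-zero on a reflection exactly when the lifts of this reflection to $G$ have order $4$. Let $h\in H$ act on $\PP(M)=\PP^1_F$ by $gj^{\chi(h)}$, where $g$ lifts $h$. This action descends $\PP(M)$ to a conic $D$ over $\R(u)$.

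A general real value of $u$ comes from a point $t\in\PP^1(\C)$ with $\bar t=h(t)$, where $h$ is trivial or a reflection. There $g$ and complex conjugation give an antilinear map $\theta$ of $\C^2$ that commutes with $j$. The real structure on the fibre of $D$ is induced by $\theta j^{\chi(h)}$. If $\chi(h)=0$, then $\theta^2=1$. If $\chi(h)=1$, then $\theta^2=-1$, so $\theta$ preserves no line. The eigenvalues of $j$ are then not real, and $(\theta j)^2=-d_0(u)>0$. In both cases the fibre has real points.

By Witt's theorem \cite{Wit34}, a conic over $\R(u)$ with real points in almost all real fibres has a rational point. This gives a line $Fv$ such that $G$ preserves $\{Fv,Fjv\}$, a contradiction.
\end{proof}

The complex analogue of the next lemma is contained in \cite{DM19}.

\begin{Lem}\label{lem:realcubic}
A real cubic surface $X$ is in family $(3)$ if and only if the order of $G=\Aut_\R(X)$ is a multiple of $3$ and $G\not\simeq\Sym_3$. Then $G$ is one of the groups in Theorem~$\ref{thm:real}${\rm(f)}.
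\end{Lem}
\begin{proof}
If $\rho^G(X)=1$, every orbit of $G\times\mathrm{Gal}(\C/\R)$ on the lines sums to a multiple of $K_X$. So $3$ divides $|G|$, and we assume this from now on.

The group $G$ lifts uniquely to a subgroup of $\mathrm{GL}_4(\R)$ fixing the cubic form. If an element of order $3$ has no fixed vector, the form is $\re(u^3+v^3)$ in suitable complex coordinates. Otherwise the element acts on $\C\times\R^2$ by $g\colon u\mapsto e^{2\pi i/3}u$. In both cases the form can be written as
\[\re(u^3)+|u|^2\ell(x,y)+c(x,y).\]
So $G$ contains the group $\Sym_3$ generated by $g$ and $u\mapsto\bar u$. As $X/\Sym_3=\PP(1,1,2)$, we have $\rho^G(X)=1$.

An orbit in general position has degree at most $2$. It is therefore contained in the set $u=c=0$ of the three fixed points of $g$. At such a point $P$, the tangent plane section is $\re(u^3)+\ell(P)w|u|^2=0$. If $\ell(P)=0$, it consists of three lines through $P$. Otherwise it is an irreducible nodal cubic, whose projective automorphism group is $\Sym_3$, and the stabiliser of $P$ is then $\Sym_3$.

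Let $G=\Sym_3$, and choose $P$ real. If $\ell(P)=0$, we may take $P=\{u=x=0\}$. Completing the square makes the form even in $y$, which gives a further automorphism. So $\ell(P)\neq0$, and $P$ is a fixed point in general position.

Let $G\neq\Sym_3$. An orbit in general position then consists of two points exchanged by $G$. Hence $G=\Sym_3\times\langle\tau\rangle$, where $\tau$ fixes $u$ and acts on $(x,y)$ as a reflection, say $y\mapsto-y$. The plane $x=0$ then cuts out three lines through the third fixed point. The plane spanned by one of them and the line $u=0$ cuts out a residual conic containing the orbit, which is a contradiction.

By \cite[Theorem 9.5.8]{Dol12}, either $X_\C$ is a cyclic cubic, or its automorphism group is $\Sym_3$, $\Sym_3\times\Z/2\Z$, $\Sym_4$ or $\Sym_5$. In the second case $G$ is the fixed subgroup of an automorphism of order at most $2$, and is as claimed. A cyclic cubic other than the Fermat cubic has a unique cyclic structure. So $G$ acts faithfully on a real plane cubic, and $G=\Sym_3$. For the Fermat cubic, complex conjugation permutes the four cubes. The three real forms have groups $\Sym_4$, $\Sym_3\times\Z/2\Z$ and $\Sym_3\wr\Z/2\Z$.
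\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:real}$]
Family (8) is empty, since a real cubic form is reducible. Family (10) is empty by Lemma~\ref{lem:realtwisted}. The condition on $c$ in (b) says that the real locus is non-empty and connected. We must make the families (3) and (9) explicit.

The sextics with $\rho^G=1$ are the two in (a) \cite[\S3]{RZ18}, and the cubics are given by Lemma~\ref{lem:realcubic}. For a quintic, $G$ is the centraliser of complex conjugation in the group $\Sym_5$ permuting the five conic classes. So $\rho^G=1$ only when conjugation acts trivially. In that case an orbit of degree at most $4$ would be fixed pointwise by $\mathfrak A_5$, which has no faithful representation of dimension $2$.

Let $X$ be a quartic. If $\iota_1,\iota_2,\iota_3$ are real, then $\rho^G(X)=1$. These involutions have no common fixed point, so $X$ is in family (3) by Lemma~\ref{lem:dP4}. Otherwise, after choosing signs, complex conjugation acts on the $e_i$ as the permutation $(23)(45)$. An element of $W(D_5)$ commuting with it changes an even number of signs among $e_2,\dots,e_5$. It therefore fixes $e_1$, and $\rho^G(X)\geq2$. In this case $G$ contains four elements of $(\Z/2\Z)^4$ and acts on the pencil of quadrics with a real fixed point, so $|G|\leq8$ (compare \cite{Yas22,Boi26}).

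In family (9) there is only one real singular quadric, and both fibrations are diagonal by Lemma~\ref{lem:realtwisted}. So $X$ is given by
\[x^2=(\alpha s^2+\beta t^2)y^2+(\gamma s^2+\delta t^2)z^2.\]
The singular quadrics have parameters $\infty$, $\pm2\sqrt{\alpha\delta}$ and $\pm2\sqrt{\beta\gamma}$. Hence $\alpha\delta$ and $\beta\gamma$ are negative and distinct. After rescaling and permuting coordinates and factors, we obtain (e). Conversely, a surface as in (e) has real points in every real fibre of $\pi$, so it is rational. Its automorphism group consists of the eight sign changes. An orbit in general position would lie on $x=0$ and have at most three points, so it would satisfy $styz=0$. But then it has two points in one fibre. So the surface is in family (9).

The claim on conjugacy follows from Theorem~\ref{thm:parametrisation}.

Finally, suppose that a bounded group $G$ lies in no maximal one. Then it can be enlarged repeatedly, so we may assume $|G|>|W(E_8)|$. It now acts on no del Pezzo surface of degree at most $5$. By Lemmas~\ref{lem:largeK} and \ref{lem:realtwisted} and Proposition~\ref{prop:relative}, it acts on a conic bundle in one of the families (5)--(7), or on a del Pezzo surface of degree at least $6$. The latter contracts equivariantly to one with $\rho^G=1$ or to $\PP^1\times\PP^1$, which is in one of the families (1)--(3). In each case $G$ lies in a maximal group, a contradiction.
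\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:Q}$]
Call the surface $X$ and the automorphism $g$, and let $G=\langle g\rangle$, so that $\sigma=g^2$. In the chart $s=1$ we have $q=(1+t)x^2+2txy+(1-t)y^2$ and $d=2t^2-1$. The two factors on the right-hand side are $(mt)^2-d$ for $m=2,3$, so they are norms from $M$. Hence $X$ is birational to $q(x,y)=1$. This equation is linear in $t$, so $X$ is rational.

The fibre $s=0$ is irreducible over $\Q$, and $\sigma$ exchanges the geometric components over $d=0$. Over $d=(mt)^2$ the components are $(1+t)x+ty=\pm mty$, and $g$ exchanges them. So $X$ is a $G$-conic bundle. Its type is $(1,1,5)$, so it is not del Pezzo.

Multiplication by $\sqrt d$ on $F^2$ is the map $j(x,y)=(-tx-(1-t)y,\,(1+t)x+ty)$, which commutes with $g$. If $G$ were not twisted, $g$ or $gj$ would preserve a line. Taking squares, $\lambda(t)\lambda(-t)$ would equal $-1$ or $1-2t^2$ for some $\lambda\in\Q(t)$. The leading terms at infinity show that $-1$ or $2$ would be a square in $\Q$. So $G$ is twisted.

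The image in $\PGL_2(\Q)$ of a larger twisted group preserves the two real roots of $d$ and has order greater than $2$. It contains a non-trivial element of finite order fixing both roots, and this element is an involution. This contradicts Lemma~\ref{lem:twisted}(2). So $G$ is in family (10).
\end{proof}

\end{document}
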